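\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof of the regularized trace formula\\ on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\mathbb L$ be an operator in $L_2(\mathbb R_+)$ given by the differential expression
\begin{equation}\label{operator}
l=l_0+V,\qquad l_0=(-1)^mD^{2m},\qquad V=\sum_{k=0}^{2m-2}p_k(x)D^k,
\end{equation}
and the boundary conditions
\begin{equation}\label{cond}
P_j(D)u(0)=0,\qquad j=1,\dots,m.
\end{equation}
The coefficients $p_k$ are real and summable on every segment $[0,T]$, and the degrees $k_j$ of the
polynomials $P_j$ satisfy $0\le k_1<\dots<k_m\le 2m-1$.

We assume that $\mathbb L$ is self-adjoint and bounded below, and that its spectrum consists of eigenvalues
$\lambda_1\le\lambda_2\le\dots\to+\infty$, repeated according to multiplicity. For a real function
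$q\in L_\infty(\mathbb R_+)$ we put $\mathbb Qu=qu$ and write $\mu_1\le\mu_2\le\dots$ for the eigenvalues of
$\mathbb L+\mathbb Q$.\medskip

Sums of the differences $\mu_n-\lambda_n$ were studied by Gasymov and Levitan \cite{GL} for $m=1$, and by Kozko and
Pechentsov \cite{KP1}, \cite{KP2} for higher orders and one-term boundary conditions. The general formula is due to
Nazarov, Stolyarov and Zatitskiy \cite{NSZ}. This note gives a short self-contained proof of it.

\begin{theorem}\label{main}
Suppose that $q$ vanishes outside a segment $[0,R]$ and that $\psi(x)=\frac1x\int_0^xq(t)\,dt$ is of bounded
variation near zero. Put $\varkappa=k_1+\dots+k_m$, $c_1=\lambda_1^{\frac1{2m}}$, and
$c_n=\lambda_n^{\frac1{2m}}-\lambda_{n-1}^{\frac1{2m}}$ for $n>1$.\footnote{Since
$c_1+\dots+c_N=\lambda_N^{1/2m}$, the choice of roots of the negative eigenvalues does not matter.} Then
\begin{equation}\label{trace}
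\sum_{n=1}^{\infty}\Big[\mu_n-\lambda_n-\frac{c_n}{\pi}\int_0^\infty q(t)\,dt\Big]
=-\psi(0+)\Big(\frac m2-\frac14-\frac{\varkappa}{2m}\Big).
\end{equation}
\end{theorem}

{\bf Remark}. The proof in \cite{NSZ} quotes two substantial results: a reduction of (\ref{trace}) to the spectral
function, and two theorems on the asymptotics of that function from Kostyuchenko's dissertation (cf.\ \cite{Ko}).
It continues with a convergence test for Fourier series and ends with an Abel summation of a matrix series.
The later papers \cite{NSZ2} and \cite{GN} deal with operators on a segment.

None of these tools is needed below. The reduction follows from the variational principle. Kostyuchenko's theorems are
replaced by one estimate of the Green function away from the spectrum (Lemma \ref{compare}) and an elementary
inequality of Pleijel \cite{P}. The passage to the limit is an integration by parts, and the constant in
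(\ref{trace}) comes out as the trace of a diagonal matrix (Lemma \ref{algebra}).

Several ingredients are borrowed. The comparison of $\sum(\mu_n-\lambda_n)$ with the diagonal entries of $\mathbb Q$
goes back to Gasymov \cite{G}. Pleijel's inequality was combined with estimates of resolvent kernels by
Agmon \cite{A}. Formula (\ref{H0}), due to Kozko and Pechentsov, its integration over a circle, and the matrices
$\mathbb W$, $\mathbb B$, $\mathbb P$ are as in \cite{NSZ}. The decomposition $q=\psi+x\psi'$ is used in \cite{NSZ2},
and (\ref{roots}) is a known identity for roots of unity, cf.\ \cite{CP}.\medskip

Throughout, $\|\cdot\|$ is the norm in $L_2(\mathbb R_+)$, and $C,c$ are positive constants depending only on
$\mathbb L$, $q$ and $R$. For $\tau=s^{2m}e^{i\phi}$ with $s>0$ and $0<\phi<2\pi$ we put
$$\zeta=se^{\frac{i\phi}{2m}},\qquad h=s\cdot\min(\phi,2\pi-\phi);\qquad
z_\alpha=e^{\frac{i\pi(\alpha-1)}m},\quad \alpha=1,\dots,m.$$
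Then ${\rm Im}(z_\alpha\zeta)\ge ch$, and the functions $e^{iz_\alpha\zeta x}$ span the decaying solutions of
$l_0u=\tau u$.

We first write down the Green function of $l_0-\tau$ with the conditions (\ref{cond}). The matrix
$\mathbb W=[z_\alpha^{k_j}]_{\alpha,j=1}^m$ is invertible, being the Vandermonde matrix of the distinct numbers
$e^{i\pi k_j/m}$. Consider the linear system
$$\sum_{\beta=1}^mB_{\alpha\beta}(\zeta)P_j(iz_\beta\zeta)=P_j(-iz_\alpha\zeta),\qquad \alpha,j=1,\dots,m.$$
After division by the leading terms of $P_j(i\zeta)$, its matrix becomes $\mathbb W+O(s^{-1})$. So for large $s$
the system is non-degenerate, and
\begin{equation}\label{B}
B(\zeta)=\mathbb B+O(s^{-1}),\qquad\mbox{where}\quad \mathbb B\mathbb W=[(-z_\alpha)^{k_j}]_{\alpha,j=1}^m.
\end{equation}
The Green function is
\begin{equation}\label{H0}
H_0(x,y,\tau)=\frac{i}{2m\zeta^{2m-1}}\sum_{\alpha=1}^mz_\alpha
\Big(e^{iz_\alpha\zeta|x-y|}-\sum_{\beta=1}^mB_{\alpha\beta}(\zeta)e^{i\zeta(z_\alpha y+z_\beta x)}\Big).
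\end{equation}
Indeed, the first terms form the decaying fundamental solution of $l_0-\tau$ on the line, and each bracket satisfies
(\ref{cond}) by the choice of $B(\zeta)$. By non-degeneracy, no nonzero decaying solution of $l_0u=\tau u$
satisfies (\ref{cond}). From (\ref{H0}) we see that, for large $s$,
\begin{equation}\label{decay}
|H_0(x,y,\tau)|\le Cs^{1-2m}e^{-ch|x-y|}.
\end{equation}

Let $\{u_n\}$ be an orthonormal basis with $\mathbb Lu_n=\lambda_nu_n$. The next two propositions are classical;
we include their proofs for completeness.

\begin{prop}\label{green}
For $\tau$ outside the spectrum, $(\mathbb L-\tau)^{-1}$ has a continuous kernel $H(x,y,\tau)$. For $y>0$ the function
$H(\cdot,y,\tau)$ satisfies {\rm(\ref{cond})} and the equation $(l-\tau)H=\delta_y$. Moreover,
\begin{equation}\label{mercer}
H(y,y,\tau)=\sum_n\frac{|u_n(y)|^2}{\lambda_n-\tau},\qquad
\|H(\cdot,y,\tau)\|^2=\sum_n\frac{|u_n(y)|^2}{|\lambda_n-\tau|^2},
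\end{equation}
and the series converge absolutely.
\end{prop}

\begin{proof}
Variation of constants gives $H=K(x,y)+\sum_jf_j(x)b_j(y)$. Here $K$ is the Cauchy kernel of $l-\tau$, vanishing for
$x\le y$, the $f_j$ form a basis of solutions of $lf=\tau f$ subject to (\ref{cond}), and $b_j\in L_2$ by the Riesz
theorem. We have $H(x,y,\tau)=\overline{H(y,x,\bar\tau)}$ a.e. The right-hand side is continuous in $y$, so the $b_j$
can be chosen continuous, and then this symmetry holds everywhere. It shows that $H(\cdot,y,\tau)$ lies in $L_2$ and has
the Fourier series $\sum u_n(x)\overline{u_n(y)}/(\lambda_n-\tau)$. This gives the second formula.

For $\tau<\lambda_1$ the remainders of this series are continuous positive semidefinite kernels, whence
$\sum|u_n(x)|^2/(\lambda_n-\tau)\le H(x,x,\tau)$. By the Cauchy--Schwarz inequality the Fourier series converges
absolutely and locally uniformly in $x$, for every $\tau$ outside the spectrum. So we may put $x=y$.
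\end{proof}

\begin{prop}[Pleijel \cite{P}]\label{pleijel}
Let $\tau_0=\lambda_N+i\eta$, where $\eta>0$ and $|\tau_0|>|\lambda_1|$. Let $\gamma$ be the arc of the circle
$|\tau|=|\tau_0|$ running counterclockwise from $\tau_0$ to $\bar\tau_0$. Then
$$\Big|\sum_{n\le N}|u_n(y)|^2+\frac1{2\pi i}\int_\gamma H(y,y,\tau)\,d\tau\Big|\le2\eta\,|H(y,y,\tau_0)|.$$
\end{prop}

\begin{proof}
Let $\vartheta_n=\arg(\tau_0-\lambda_n)\in(0,\pi)$. Put $\omega_n=\vartheta_n$ for $n\le N$ and
$\omega_n=\vartheta_n-\pi$ for $n>N$, so that $|\omega_n|\le\frac\pi2$. Since
$\frac1{2\pi i}\int_\gamma\frac{d\tau}{\tau-\lambda_n}=1-\frac{\vartheta_n}\pi$, the expression to be estimated equals
$\frac1\pi\sum\omega_n|u_n(y)|^2$. On the other hand,
$$\eta H(y,y,\tau_0)=\sum_n(-\sin\omega_n\cos\omega_n+i\sin^2\omega_n)\,|u_n(y)|^2.$$
It remains to note that $|\omega-\sin\omega\cos\omega|=2\int_0^{|\omega|}\sin^2t\,dt\le\pi\sin^2\omega$ for
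$|\omega|\le\frac\pi2$.
\end{proof}

Thus we never have to approach the spectrum. Away from it, $H$ can be compared with $H_0$ directly.

\begin{lem}\label{compare}
Let $0<\varepsilon<1$, and let $\gamma$ be the part of the circle $|\tau|=s^{2m}$ where $h\ge\varepsilon$.
If $s\ge s_0(\varepsilon)$, then $|H(y,y,\tau)|\le Cs^{1-2m}$ for $\tau\in\gamma$, $0<y\le R$, and
$$\int_\gamma\int_0^R|H(y,y,\tau)-H_0(y,y,\tau)|\,dy\,|d\tau|\le C\varepsilon.$$
The constants $C$ do not depend on $\varepsilon$.
\end{lem}

\begin{proof}
Put $g=s^{2m-1}H(\cdot,y,\tau)$, $g_0=s^{2m-1}H_0(\cdot,y,\tau)$ and $T=R+\varepsilon^{-2}$. Let $p=\sum|p_k|$ on
$[0,T+1]$ and $p=0$ elsewhere.

{\bf 1}. By (\ref{mercer}), $H(y,y,\tau)=(\lambda-\bar\tau)\|H(\cdot,y,\tau)\|^2$, where $\lambda\ge\lambda_1$ is a
weighted mean of the eigenvalues. For large $s$ the distance from $\tau$ to $[\lambda_1,+\infty)$ is at least
$cs^{2m-1}h$. Hence
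\begin{equation}\label{norm}
\|g\|^2\le Ch^{-1}|g(y)|.
\end{equation}

{\bf 2}. For a segment $I\subset[0,T+1]$ of length $1/s$ put $M_I=\max_{k<2m}\sup_Is^{-k}|g^{(k)}|$. On the unit
segment, Taylor's formula and the equivalence of norms on polynomials give
$\sup|f^{(k)}|\le C(\int|f|+{\rm Var}\,f^{(2m-1)})$ for $k<2m$. We rescale this inequality to $I$ and use the equation
$l_0g=\tau g+s^{2m-1}\delta_y-Vg$:
$$M_I\le C\Big(s\int_I|g|+{\bf 1}_I(y)+s^{-1}\|p\|_{L_1}M_I\Big).$$
For large $s$ the last term is absorbed by the left-hand side, so
\begin{equation}\label{deriv}
M_I\le C\Big(s\int_I|g|+{\bf 1}_I(y)\Big)\le C(s^{1/2}\|g\|+1).
\end{equation}

{\bf 3}. Let $\chi$ be a translate of a fixed smooth function, with $\chi=1$ on $[0,T]$ and $\chi=0$ on
$[T+1,\infty)$. The function $\chi g$ has bounded support and satisfies (\ref{cond}), and
$$(l_0-\tau)(\chi g)=s^{2m-1}\delta_y+[l_0,\chi]g-\chi Vg.$$
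Therefore
$$g(y)-g_0(y)=\int_0^\infty H_0(y,t,\tau)\,\big([l_0,\chi]g-\chi Vg\big)(t)\,dt.$$
The commutator $[l_0,\chi]$ has order $2m-1$ and is supported in $[T,T+1]$. Covering this segment by segments $I$ and
summing the first bound in (\ref{deriv}), we get $\int|[l_0,\chi]g|\le Cs^{2m-1}\int_T^{T+1}|g|\le Cs^{2m-1}\|g\|$.
The second bound gives $|\chi Vg|\le Cs^{2m-2}(s^{1/2}\|g\|+1)\,p$. Now (\ref{decay}), (\ref{norm}) and $h\le\pi s$
yield
\begin{equation}\label{boot}
|g(y)-g_0(y)|\le C(1+|g(y)|)^{1/2}\,r(y,h),
\end{equation}
where
$$r(y,h)=h^{-1/2}e^{-ch/\varepsilon^2}+(sh)^{-1/2}\int_0^\infty e^{-ch|y-t|}p(t)\,dt.$$

Take $s$ so large that $(s\varepsilon)^{-1/2}\|p\|_{L_1}\le\varepsilon$. Then
$r\le\varepsilon^{-1/2}e^{-c/\varepsilon}+\varepsilon\le C$ for $h\ge\varepsilon$. As $|g_0(y)|\le C$, inequality
(\ref{boot}) forces $|g(y)|\le C$. This is the first assertion, and it turns (\ref{boot}) into $|g(y)-g_0(y)|\le Cr$.
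The second assertion follows, because $|d\tau|=s^{2m-1}|dh|$ on each half of $\gamma$ and
$$\int_\varepsilon^\infty\!\int_0^Rr\,dy\,dh\le
R\int_0^\infty\frac{e^{-ch/\varepsilon^2}}{h^{1/2}}\,dh+\frac{C\|p\|_{L_1}}{s^{1/2}}\int_\varepsilon^\infty\frac{dh}{h^{3/2}}
\le C\varepsilon.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote the right-hand side of (\ref{trace}) by $\sigma$. It suffices to show that
\begin{equation}\label{diag}
\sum_{n\le N}(\mathbb Qu_n,u_n)=\frac{\lambda_N^{\frac1{2m}}}\pi\int_0^Rq(t)\,dt+\sigma+o(1),\qquad N\to\infty.
\end{equation}
Indeed, the sum of the first $N$ eigenvalues of an operator is the minimum of the sum of its quadratic form over
orthonormal $N$-tuples in its domain (Ky Fan's principle). So, if $v_n$ are orthonormal eigenfunctions of
$\mathbb L+\mathbb Q$ corresponding to $\mu_n$, then
$$\sum_{n\le N}(\mathbb Qv_n,v_n)\le\sum_{n\le N}(\mu_n-\lambda_n)\le\sum_{n\le N}(\mathbb Qu_n,u_n).$$
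The operator $\mathbb L+\mathbb Q$ satisfies the same assumptions as $\mathbb L$, with $p_0+q$ in place of $p_0$.
Hence (\ref{diag}) also applies to the left sum, with $\mu_N$ in place of $\lambda_N$. Since
$|\mu_N-\lambda_N|\le\|q\|_{L_\infty}$, we have $\mu_N^{1/2m}-\lambda_N^{1/2m}\to0$, and (\ref{trace}) follows.\medskip

To prove (\ref{diag}), fix $\varepsilon\in(0,1)$. For large $N$ define $s>1$ by $s^{2m}\cos(\varepsilon/s)=\lambda_N$,
so that $s=\lambda_N^{1/2m}+o(1)$. The arc $\gamma$ of Lemma \ref{compare} has the endpoints $\lambda_N\pm i\eta$ with
$0<\eta\le\varepsilon s^{2m-1}$. We apply Proposition \ref{pleijel}, replace $H$ by $H_0$, and complete $\gamma$ to the
full circle. By Lemma \ref{compare} and (\ref{decay}), each of these three steps costs at most $C\varepsilon$ after
integration against $q$. Thus, for large $N$,
\begin{equation}\label{reduce}
\Big|\sum_{n\le N}(\mathbb Qu_n,u_n)-J(s)\Big|\le C\varepsilon,
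\end{equation}
where
$$J(s)=-\frac1{2\pi i}\int_{|\tau|=s^{2m}}\int_0^Rq(y)H_0(y,y,\tau)\,dy\,d\tau.$$

Write $\widehat f(w)=\int_0^\infty f(x)e^{iwx}dx$. As $\tau$ runs over the circle, $\zeta$ runs over the arc
$\Gamma=\{se^{i\theta}:0<\theta<\frac\pi m\}$, and $\sum_\alpha z_\alpha\int_\Gamma d\zeta=-2s$. So (\ref{H0}) gives
\begin{equation}\label{J}
J(s)=\frac s\pi\int_0^Rq(t)\,dt+\frac1{2\pi}\sum_{\alpha,\beta=1}^mz_\alpha
\int_\Gamma B_{\alpha\beta}(\zeta)\,\widehat q\big((z_\alpha+z_\beta)\zeta\big)\,d\zeta.
\end{equation}
By the Riemann--Lebesgue lemma, if $f\in L_1(\mathbb R_+)$, then $\widehat f(w)\to0$ as $|w|\to\infty$, uniformly in
the half-plane ${\rm Im}\,w\ge0$. In view of (\ref{B}), replacing $B(\zeta)$ by $\mathbb B$ changes (\ref{J}) by $o(1)$.

The function $\psi$ is locally absolutely continuous for $x>0$, has bounded variation near zero, and equals
${\rm const}/x$ for $x>R$. Hence $\psi'\in L_1(\mathbb R_+)$. Put $F=\widehat{\psi'}$. Since $q=\psi+x\psi'$,
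integration by parts gives
$$\widehat q(w)=\frac{i\psi(0+)}w+\frac{iF(w)}w-iF'(w),\qquad {\rm Im}\,w>0.$$
We integrate this over the arc $(z_\alpha+z_\beta)\Gamma$, which lies in the upper half-plane and subtends the angle
$\frac\pi m$. The first term contributes $-\frac\pi m\psi(0+)$. The other two contribute $o(1)$, because $F\to0$. Thus
\begin{equation}\label{limit}
J(s)=\frac s\pi\int_0^Rq(t)\,dt-\frac{\psi(0+)}{2m}\,{\rm tr}(\mathbb P\mathbb B)+o(1),\qquad
\mathbb P_{\beta\alpha}=\frac{z_\alpha}{z_\alpha+z_\beta}.
\end{equation}

\begin{lem}\label{algebra}
${\rm tr}(\mathbb P\mathbb B)=\sum_{j=1}^m\big(m-\frac12-k_j\big)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{algebra}]
Let $\nu$ run over the $2m$-th roots of unity, that is, over the numbers $\pm z_\alpha$. Then
\begin{equation}\label{roots}
\sum_{\nu\ne z_\beta}\frac{\nu}{\nu-z_\beta}\,\nu^k=\Big(m-\frac12-k\Big)z_\beta^k,\qquad 0\le k\le2m-1.
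\end{equation}
Indeed, by rotation we may assume $z_\beta=1$. For $k=0$ the terms with $\nu$ and $\bar\nu$ have the mean $\frac12$,
and passing from $k-1$ to $k$ adds $\sum_{\nu\ne1}\nu^k=-1$.

Put $\mathbb A_{\beta\alpha}=z_\alpha/(z_\alpha-z_\beta)$ for $\alpha\ne\beta$, and $\mathbb A_{\beta\beta}=0$.
Take $k=k_j$ in (\ref{roots}). The terms with $\nu=z_\alpha$ add up to $(\mathbb A\mathbb W)_{\beta j}$. By (\ref{B}),
those with $\nu=-z_\alpha$ add up to $(\mathbb P\mathbb B\mathbb W)_{\beta j}$. Hence
$$\mathbb W^{-1}(\mathbb A+\mathbb P\mathbb B)\mathbb W={\rm diag}\Big[m-\frac12-k_j\Big]_{j=1}^m,$$
and it remains to take the trace.
\end{proof}

By Lemma \ref{algebra}, the constant term in (\ref{limit}) equals $\sigma$. Substituting (\ref{limit}) into
(\ref{reduce}) and letting first $N\to\infty$ and then $\varepsilon\to0$, we obtain (\ref{diag}).
\end{proof}

\end{document}
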